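\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\Pone}{{\proj^1}}
\newcommand{\oh}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\HQ}{\mathcal{HQ}}
\newcommand{\poinc}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\RG}{R\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CH}{CH}

\begin{document}
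\title[Cohomology rings of hyperquot schemes]{Poincar\'e Polynomials and
Cohomology Rings of Hyperquot Schemes of Arbitrary Bundles on $\Pone$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines the integral cohomology ring of every hyperquot scheme
of every vector bundle on the complex projective line. We give generators,
explicit relations and an additive basis, and we sum the Poincar\'e
polynomials in closed form. Chen \cite{ch} found the Betti numbers for the
trivial bundle, whose hyperquot schemes are smooth. For other bundles these
schemes can be singular and reducible.

Fix $V=\bigoplus_{k=1}^n\oh(\lambda_k)$ with
$\lambda_1\ge\dots\ge\lambda_n$, ranks $1\le s_1\le\dots\le s_l\le n$, and
$\bd\in\Z^l$. The hyperquot scheme $X=\HQ_\bd(V;\bs)$ is the projective
scheme of nested subsheaves
$$A_1\subset\dots\subset A_l\subset V,\qquad \rk A_i=s_i,\quad \deg A_i=-d_i.$$
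We put $s_0=0$ and $s_{l+1}=n$.

Monavari and Ricolfi \cite{mr} extended Chen's computation to the motives of
smooth unobstructed hyperquot schemes of split bundles in any genus. On
$\Pone$ this includes the bundles with $\lambda_1-\lambda_n\le1$. Less is
known about the ring. For $V$ trivial and $l=1$, Str{\o}mme \cite{s} described
the relations implicitly, as an annihilator, and Braden, Chen and Sottile
\cite{bcs} described the equivariant ring by its restrictions to fixed points.
For complete flags in a trivial bundle, the equivariant ring was related to
Gelfand--Tsetlin algebras in \cite{fffr}. Quotients of rank zero, on any
curve, are treated in \cite{mn,kau,jl,lo}. For those Quot schemes, relations
of Mumford type are known to be complete in genus zero; see
\cite[\S1.1]{lo}.

Here is the plan of the paper.

Section \ref{hq} collects some facts about flags of sheaves.

Section \ref{paving} constructs an affine paving of $X$, and section
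\ref{poincare} counts its cells. This is the easier part. The method of
paving is standard \cite{bi,cefr,zh}. The corresponding count of points over
a finite field is an Eisenstein series for $\Pone$ \cite{ka,bk}, and we claim
no novelty for that count.

Section \ref{relations} produces generators and relations, and section
\ref{complete} shows that the relations are complete. We use stratifications,
as Earl and Kirwan \cite{ek} do for moduli of stable bundles. Since $X$ need
not be smooth, a further induction on $n$ is needed. It rests on
Lemma \ref{key}.

Write $\poinc(X)=\sum_k b_{2k}(X)z^k$ and
$[m]!=\prod_{k=1}^m\frac{1-z^k}{1-z}$, and let
$f^{i,j}_k=1-t_i\cdots t_jz^k$ as in \cite{ch}. Let
$$R_\lambda(x;z)=\sum_{\sigma\in S_n}\ \prod_k x_{\sigma(k)}^{\lambda_k}
\prod_{k<k'}\frac{x_{\sigma(k)}-zx_{\sigma(k')}}{x_{\sigma(k)}-x_{\sigma(k')}}$$
be the unnormalized Hall--Littlewood (Laurent) polynomial \cite[III.1]{mac}.

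\begin{thm}\label{betti}
The ring $H^*(X;\Z)$ is torsion free and vanishes in odd degrees. Put
$x_k=z^k/(t_i\cdots t_l)$ for $s_{i-1}<k\le s_i$ and $1\le i\le l+1$. Then
\begin{multline*}
\sum_{\bd}\poinc(\HQ_\bd(V;\bs))\,t_1^{d_1}\cdots t_l^{d_l}\\
=\frac{z^{-\sum k\lambda_k}R_\lambda(x;z)}{\prod_{i=1}^{l+1}[s_i-s_{i-1}]!}
\prod_{1\le i\le j\le l}\ \prod_{s_{i-1}<k\le s_i}
\frac1{f^{i,j}_{s_j-k}\,f^{i,j}_{s_{j+1}-k+1}}.
\end{multline*}
\end{thm}

Since $R_0=[n]!$, the case $\lambda=0$ is Chen's theorem.

To describe the ring, let $\Lambda$ be the polynomial ring over $\Z$ on
variables $a_{i,k},b_{i,k}$ of degree $k$, for $1\le i\le l$ and $k\ge1$. Fix
$p\in\Pone$ and map $\Lambda$ to $H^*(X;\Z)$, doubling degrees, by
\begin{equation}\label{taut}
a_{i,k}\mapsto c_k(A_i|_p),\qquad b_{i,k}\mapsto c_k(-\RG A_i(-1)).
\end{equation}
Here $A_i$ is the universal subsheaf and $\RG$ is the pushforward along
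$\Pone$. Put $\eta(m)=h^0(V(m))$, and define Laurent series in $u^{-1}$ by
$$a_i=u^{s_i}+\sum_{k\ge1}a_{i,k}u^{s_i-k},\qquad
b_i=u^{d_i}+\sum_{k\ge1}b_{i,k}u^{d_i-k},\qquad
S_{i,m}=\frac{b_i}{a_i^{m+1}},$$
$$\vp_{i,m}=S_{i,m}/S_{i+1,m}\quad(i<l),\qquad
\vp_{l,m}=u^{\eta(m)}S_{l,m}.$$
Let $\pa=d/du$ and $\pa^{(\kappa)}u^k=\binom k\kappa u^{k-\kappa}$. Our main
result is the following.

\begin{thm}\label{ring}
Let $\cR$ be the quotient of $\Lambda$ by the coefficients of all negative
powers of $u$ in the following series, for $1\le i\le l$:
\begin{gather}
a_i^m\,b_i^{-1}\,\pa^{(\kappa)}b_i\qquad(0\le\kappa\le m),\tag{I}\\
\vp_{i,m_i}\,\pa^{(\kappa_i)}\vp_{i+1,m_{i+1}}\cdots
\pa^{(\kappa_{l-1})}\vp_{l,m_l}\qquad
(m_j\in\Z,\ 0\le\kappa_j\le m_j-m_{j+1}).\tag{II}
\end{gather}
Each derivative acts on everything to its right. Then \eqref{taut} induces an
isomorphism $\cR\cong H^*(X;\Z)$. The family $\Theta$ defined in
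\eqref{theta} below is a $\Z$-basis.
\end{thm}

The bundle enters the relations only through the numbers $\eta(m)$, much as
the Jordan type enters Tanisaki's presentation for Springer fibres \cite{ta}.

The list (I), (II) is infinite and redundant, and we do not minimize it in
general. In section \ref{special} we do so, over $\Q$, for Str{\o}mme's Quot
schemes of degree $d\ge s_1$. This addresses Chen's remark \cite[\S6.1]{ch}
that Str{\o}mme's presentation is far from minimal and is ill suited to large
degrees.

\section{Hyperquot Schemes}\label{hq}

A \emph{chain} is a diagram $F=(F_1\to\dots\to F_{l+1})$ of coherent sheaves
on $\Pone$. A \emph{flag} is a chain of vector bundles whose maps are
injective as maps of sheaves. In a family we require this on every fibre. For
a flag we put $\gr_iF=F_i/F_{i-1}$, with $F_0=0$. Thus $X$ parametrizes flags
$A$ with $A_{l+1}=V$. In inductions on $n$ we allow $V=0$ and arbitrary
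integer vectors $\bs,\bd$, so the moduli spaces may be empty.

For chains there is a long exact sequence \cite{gk}
\begin{equation}\label{les}
\cdots\to\Ext^k(F,G)\to\bigoplus_{i\le l+1}\Ext^k(F_i,G_i)\to
\bigoplus_{i\le l}\Ext^k(F_i,G_{i+1})\to\cdots.
\end{equation}
If $F$ is a flag, each map $\Ext^1(F_{i+1},G_{i+1})\to\Ext^1(F_i,G_{i+1})$ is
onto, so
\begin{equation}\label{ext2}
\Ext^2(F,G)=0.
\end{equation}
In flat families, $\RHom(F,G)$ is then a perfect complex of amplitude $[0,1]$.

A \emph{type} is a sequence of integers $\bm=(m_i\ge\dots\ge m_{l+1})$, where
the \emph{initial index} $i$ satisfies $1\le i\le l+1$. We put $m_j=\infty$
for $j<i$ and compare types componentwise. A flag $L$ has type $\bm$ if
$L_j=0$ for $j<i$ and $L_j\cong\oh(-m_j)$ for $j\ge i$. Put
$$\nu_j=m_j-m_{j+1},\qquad P_\bm=\prod_{j=i}^l\proj^{\nu_j},$$
where $\proj^{\nu_j}$ is the space of divisors of degree $\nu_j$, with
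hyperplane class $\xi_j$. Then $P_\bm$ parametrizes the flags of type $\bm$
ending in $\oh(-m_{l+1})$. Its universal flag is
$L^\bm_j=\oh(-m_j)\boxtimes\oh(-\xi_j-\dots-\xi_l)$. The stack of all flags of
type $\bm$ is $P_\bm\times B\mathbb G_m$.

Given $\bm$, we write $(\bs',\bd')$ for the numerical data that remain when a
flag of type $\bm$ is removed: $(s'_j,d'_j)=(s_j-1,d_j-m_j)$ for $j\ge i$, and
$(s'_j,d'_j)=(s_j,d_j)$ for $j<i$.

Finally, put $\ve(m)=h^1(V(m))$. For every $V$ and every $t\ge0$,
\begin{equation}\label{drop}
\eta(m-t)\le\max(\eta(m)-t,0),\qquad \ve(m+t)\le\max(\ve(m)-t,0).
\end{equation}

\section{An Affine Paving}\label{paving}

In this section all schemes carry their reduced structure. An affine paving is
a finite filtration by closed subsets whose successive differences, the cells,
are affine spaces. The compactly supported cohomology of a paved scheme is
free, with one generator of degree $2k$ for each cell of dimension $k$.

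\begin{lem}\label{strata}
Let $V=V'\oplus\oh(-c)$ with $H^1(V'(c))=0$. For a type $\bm$ with
$m_{l+1}=c$, let $X_\bm\subset X$ consist of the flags $A$ whose image $L$ in
$\oh(-c)$ has type $\bm$, and put $A'=A\cap V'$. Then $A\mapsto(L,A')$ makes
$X_\bm$ a vector bundle over $P_\bm\times\HQ_{\bd'}(V';\bs')$, of rank
$$\sum_{i<j}\chi(\gr_iL,\gr_jA').$$
The $X_\bm$ can be ordered so that their initial unions are closed.
\end{lem}

\begin{proof}
The Hilbert polynomial of the cokernel of $A_j\to\oh(-c)$ is upper
semicontinuous, which gives the last assertion. On $X_\bm$ these cokernels are
flat, so $A\mapsto(L,A')$ is a morphism. Regard $V'$ as a constant chain. The
flags with given $(L,A')$ are the graphs of the elements of $\Hom(L,V'/A')$,
and this also holds in families. By \eqref{ext2}, $\Ext^1(L,V'/A')$ is a
quotient of $\Ext^1(L,V')=H^1(V'(c))=0$, and $\Ext^2(L,V'/A')=0$. So these
spaces of homomorphisms form a vector bundle. By \eqref{les} its rank is
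$\sum_i\chi(L_i,\gr_{i+1}A')$.
\end{proof}

\begin{prop}\label{pave}
The scheme $X$ has an affine paving. For a suitable inclusion
$V\subset\oh(\lambda_1)^n$, the restriction map
$$H^*(\HQ_\bd(\oh(\lambda_1)^n;\bs);\Z)\to H^*(X;\Z)$$
is onto.
\end{prop}

\begin{proof}
Use induction on $n$ and Lemma \ref{strata} with $c=-\lambda_n$. Pave each
$\proj^{\nu_j}$ according to the multiplicity $\kappa_j$ of the divisor at
$p$. Vector bundles on affine space are trivial, so we obtain a paving of $X$.
Its cells are indexed by a type $\bm$ with $m_{l+1}=c$, integers
$0\le\kappa_j\le\nu_j$, and a cell of $\HQ_{\bd'}(V';\bs')$.

Suppose $\lambda_n<\lambda_1$, and put $V^+=V'\oplus\oh(\lambda_n+1)$. Lemma
\ref{strata} also applies to this decomposition, and it gives a paving of
$X^+=\HQ_\bd(V^+;\bs)$. Embed $V$ in $V^+$ by requiring the last component to
vanish at $p$. Then $X\subset X^+$ is the union of the cells on which $L_l=0$
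or $\kappa_l>0$. Its complement is paved, and so has no compactly supported
cohomology in odd degrees. Hence $H^*(X^+)\to H^*(X)$ is onto. Raising a
smallest summand repeatedly, we reach $\oh(\lambda_1)^n$.
\end{proof}

\section{Poincar\'e polynomials}\label{poincare}

We prove Theorem \ref{betti}. Its first assertion follows from Proposition
\ref{pave}. Applying Lemma \ref{strata} $n$ times attaches to each flag a
sequence of flags $L^{(k)}$ ending in $\oh(\lambda_k)$. Let $w(k)$ be the
initial index of $L^{(k)}$, and let $\nu_{k,j}$, for $w(k)\le j\le l$, be the
length of $\gr_{j+1}L^{(k)}$. The function $w$ takes the value $i$ exactly
$s_i-s_{i-1}$ times. As $\bd$ varies, the $\nu_{k,j}\ge0$ are arbitrary, and
$$t_1^{d_1}\cdots t_l^{d_l}=\prod_k(t_{w(k)}\cdots t_l)^{-\lambda_k}
\prod_{k,j}(t_{w(k)}\cdots t_j)^{\nu_{k,j}}.$$

Let $\sigma\in S_n$ map each $w^{-1}(i)$ increasingly onto the block
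$(s_{i-1},s_i]$. Put $c_{k,j}=\#\{k'<k:w(k')=j+1\}$. The stratum $(w,\nu)$ is
an iterated vector bundle over $\prod\proj^{\nu_{k,j}}$, of total rank
$$\sum_{k<k'}\sum_{i<j}\chi(\gr_iL^{(k')},\gr_jL^{(k)}).$$
By Riemann--Roch this is affine linear in $\nu$. Its constant term is
$$\sum_{k<k',\ w(k)>w(k')}(1+\lambda_k-\lambda_{k'})
=\sum_{k,j}c_{k,j}+\sum_k\lambda_k(\sigma(k)-k),$$
and the coefficient of $\nu_{k,j}$ is
\begin{multline*}
\#\{k'>k:w(k)\le w(k')\le j\}+\#\{k'<k:w(k)<w(k')\le j+1\}\\
=s_j-\sigma(k)+c_{k,j}.
\end{multline*}
Put $y_{k,j}=t_{w(k)}\cdots t_jz^{s_j-\sigma(k)}$. Summing over $\nu$, we find
that $w$ contributes
\begin{equation}\label{wterm}
z^{-\sum k\lambda_k}\prod_kx_{\sigma(k)}^{\lambda_k}\prod_{k,j}
\frac{z^{c_{k,j}}}{(1-y_{k,j}z^{c_{k,j}})(1-y_{k,j}z^{c_{k,j}+1})}
\end{equation}
to the generating function.

Now consider $R_\lambda(x;z)$. Within a block we have $x_{k+1}=zx_k$. So only
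the permutations $\sigma$ just described give nonzero terms, and in such a
term the pairs within the $i$th block contribute $[s_i-s_{i-1}]!$. Fix $k$ and
$j\ge i=w(k)$, and abbreviate $y=y_{k,j}$, $c=c_{k,j}$, $r=s_{j+1}-s_j$. Since
$x_{s_j+b}/x_{\sigma(k)}=yz^b$, the pairs $\{k,k'\}$ with $w(k')=j+1$
contribute
$$\prod_{b=1}^cz\,\frac{1-yz^{b-1}}{1-yz^b}\prod_{b=c+1}^r\frac{1-yz^{b+1}}{1-yz^b}
=\frac{z^c\,f^{i,j}_{s_j-\sigma(k)}\,f^{i,j}_{s_{j+1}-\sigma(k)+1}}
{(1-yz^c)(1-yz^{c+1})}.$$
Thus \eqref{wterm} is the term of $\sigma$ on the right side of Theorem
\ref{betti}. \qed

\section{Generators and relations}\label{relations}

\subsection{Chern classes}
We call a Laurent series in $u^{-1}$ a \emph{polynomial} if it contains no
negative powers of $u$. For a class $K$ in $K$-theory put
$$e(K)=e(K;u)=\sum_{k\ge0}c_k(K)u^{\rk K-k}.$$
This takes sums to products, it is a polynomial when $K$ is a vector bundle,
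and $e(K\otimes M;u)=e(K;u+c_1(M))$ for a line bundle $M$. Since
$[\RG A_i(m)]=[\RG A_i(-1)]+(m+1)[A_i|_p]$, the map \eqref{taut} sends
$S_{i,m}$ to $e(-\RG A_i(m))$.

We use integral Chow groups of quotient stacks \cite{eg,kr}. Let
$K=[K^0\to K^1]$ be a complex of vector bundles on such a stack $Y$, and let
$\pi:\proj(K)\to Y$ parametrize lines in its kernel. This is the zero locus of
a section of $K^1(1)$ on the projective bundle $\proj(K^0)$. Write
$h=c_1(\oh(1))$. Pullback to $\proj(K^0)$, followed by the localized top Chern
class \cite[\S14.1]{f}, defines $\pi^!:\CH(Y)\to\CH(\proj(K))$. Pushing forward
from $\proj(K^0)$ gives
\begin{equation}\label{segre}
\pi_*(h^k\,\pi^!\beta)=\bigl(\text{coefficient of $u^{-k-1}$ in }e(-K)\bigr)
\cap\beta\qquad(k\ge0).
\end{equation}
For $Y$ smooth put $[\proj(K)]^\vir=\pi^![Y]$. This restricts to the
fundamental class wherever $\proj(K)$ is smooth of the expected dimension
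$\dim Y+\rk K-1$.

Two complexes will be used. Let $A$ be a family of flags with
$e(\RG A_{l+1}(m))=u^{\chi(V(m))}$ for all $m$, for example the universal flag
on $X$. If $Z$ is the universal divisor over $\proj^m$, then
\begin{equation}\label{first}
e\bigl(\RG(A_i(m-1)|_Z)\bigr)=a_i(u)^m\,b_i(u-\xi)/b_i(u),\qquad \xi^{m+1}=0.
\end{equation}
The coefficient of $(-\xi)^\kappa$ here is the series (I).

For a type $\bm$ with initial index $i$, put $\bH_\bm=\RHom(L^\bm,A)$ and
$u_j=u+\xi_j+\dots+\xi_l$. If $i\le l$, then \eqref{les} gives
\begin{equation}\label{second}
u^{\eta(m_{l+1})}e(-\bH_\bm)=\frac{(u_l-\xi_l)^{\ve(m_{l+1})}}{u_l^{\ve(m_l)}}
\prod_{j=i}^l\vp_{j,m_j}(u_j),\qquad \xi_j^{\nu_j+1}=0.
\end{equation}
If $i=l+1$, the left side is $u^{\ve(m_{l+1})}$. The fraction in
\eqref{second} is a polynomial by \eqref{drop}, and it equals $1$ when
$m_{l+1}=m_l$. In the product, write $u_j=u_i-\xi_i-\dots-\xi_{j-1}$. The
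coefficient of $\prod_{j<l}(-\xi_j)^{\kappa_j}$ is then the series (II) in the
variable $u_i$. So the relations (II) say exactly that \eqref{second} is a
polynomial for every type.

\subsection{A stack of flags}
Fix an integer $N$. Let $\fF$ be the stack of flags
$A_1\subset\dots\subset A_l\subset A_{l+1}=W$ with numerical data $(\bs,\bd)$,
where $W$ is any bundle with the rank and degree of $V$, and
$H^1(\gr_iA(N))=0$ for all $i$. By \eqref{ext2}, $\fF$ is smooth of dimension
$-\chi(A,A)$.

We describe $\fF$ by pencils of matrices, as is done for single bundles in
\cite{s,la}. With $U_i=H^0(A_i(N))$ and $U_i'=H^0(A_i(N+1))$, there are
functorial resolutions
\begin{equation}\label{pencil}
0\to U_i\otimes\oh(-N-2)\xrightarrow{\ \phi\ }U'_i\otimes\oh(-N-1)\to A_i\to0.
\end{equation}
Fix filtered vector spaces $U,U'$ with these dimensions, and let $G$ be the
product of their automorphism groups. Let $\mathbf E$ be the vector space of
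pencils $\phi=x\alpha+y\beta$ of filtered maps $U\to U'$, where $x,y$ are
coordinates on $\Pone$. Let $\Omega_1\subset\mathbf E$ be the open set where
every $\gr_i\phi$ is injective as a map of sheaves. Let
$\Omega\subset\Omega_1$ be the open set where $\phi$ is also injective at every
point of $\Pone$. Then $\fF=[\Omega/G]$.

The ring $\CH([\mathbf E/G])$ is freely generated by the Chern classes of the
$\gr_iU$ and $\gr_iU'$. So $\CH(\fF)$ is generated by the image of $\Lambda$
under \eqref{taut} together with the classes $c_k(\RG W(m))$, $k>0$. Let
$\fm\subset\CH(\fF)$ be the ideal generated by the latter classes.

\begin{prop}\label{onto}
The map \eqref{taut} induces a surjection $\cR\to H^*(X;\Z)$.
\end{prop}

\begin{proof}
The relations (I) hold because the complex in \eqref{first} is a vector
bundle. For (II), consider $K=\bH_\bm$ on $X\times P_\bm$. A nonzero map from a
flag of type $\bm$ to $A$ has nonzero last component. So $\proj(K)$ maps to the
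projective space of $H^0(V(m_{l+1}))$, compatibly with $h$. For
$k\ge\eta(m_{l+1})$, the cohomology class $h^k$ therefore vanishes on a
neighbourhood of $\proj(K)$ in $\proj(K^0)$. The top Chern class of $K^1(1)$
vanishes off $\proj(K)$, so the product of the two classes is zero. Pushing
forward to $X\times P_\bm$ shows that \eqref{second} is a polynomial.

By Proposition \ref{pave}, it suffices to prove surjectivity for
$V=\oh(\lambda_1)^n$. For $N$ large, $X$ is then a $GL_n$-torsor over the open
substack of $\fF$ where $W\cong V$. So $X$ is smooth and $\CH(\fF)\to\CH(X)$ is
onto. This map kills $\fm$, and $\CH(X)=H^*(X;\Z)$ because $X$ is paved.
\end{proof}

\section{Completeness of the relations}\label{complete}

Let $\pi_j:\bQ_j=\proj(\RG W(j))\to\fF$ parametrize line subsheaves of $W$ of
degree $-j$. Define an ideal of $\CH(\fF)$ by
$$J=\sum_{j\in\Z}J_j,\qquad J_j=\pi_{j*}\bigl(h^{\eta(j)}\CH(\bQ_j)\bigr).$$

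From now on $c=-\lambda_n$ and $V=V'\oplus\oh(-c)$. We define an indexed family
$\Theta=\Theta(V,\bs,\bd)$ in $\Lambda$ by recursion on $n$. For $n=0$ it is
$\{1\}$ if $\bs=\bd=0$, and it is empty otherwise. For $n>0$ it consists of the
products
\begin{equation}\label{theta}
\theta_{\bm,\kappa}\,\theta',\qquad
\theta_{\bm,\kappa}=\text{coefficient of $u^0$ in }
\pa^{(\kappa_l)}\vp_{l,m_l}\cdots\pa^{(\kappa_i)}\vp_{i,m_i}.
\end{equation}
Here $\bm$ runs over the types with $m_{l+1}=c$, $i$ is the initial index,
$0\le\kappa_j\le\nu_j$, and $\theta'\in\Theta(V',\bs',\bd')$. For $i=l+1$ we
put $\theta_{\bm,\kappa}=1$. By the proof of Proposition \ref{pave}, $\Theta$
is indexed by the cells of $X$.

Theorem \ref{ring} is a consequence of the next two propositions.

\begin{prop}\label{present}
Fix $k\ge0$ and put $\bar\cR=\cR/\cR^{>k}$. For $N$ large, the quotient map
$\Lambda\to\bar\cR$ factors through $\CH(\fF)/(\fm+J)$.
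\end{prop}

\begin{prop}\label{span}
For every $N$, the family $\Theta$ spans the abelian group
$\CH(\fF)/(\fm+J)$.
\end{prop}

Indeed, they show that $\Theta$ spans $\cR/\cR^{>k}$. For $k\ge\dim X$ this
group maps onto $H^*(X;\Z)$, which is free of rank $\#\Theta$. So the map is an
isomorphism for all large $k$, and $\Theta$ is a basis.

\subsection{Chow groups of the spaces $\bQ_j$}
Below, a \emph{point} means a point with values in some field containing
$\mathbb C$, and a \emph{lift} of a point is defined over the same field. We
use the following form of the method of envelopes \cite[\S18.3]{f}.

\begin{lem}\label{env}
Let $f_\mu:Y_\mu\to Y$ be projective morphisms, indexed by a partially ordered
set without infinite descending chains. Let $Y_\mu^\circ\subset Y_\mu$ be open,
and let $M_\mu\subset\CH(Y_\mu)$ be a subgroup mapping onto
$\CH(Y^\circ_\mu)$. Suppose that the image of each point of
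$Y_\mu\setminus Y_\mu^\circ$ lifts to some $Y_{\mu'}$ with $\mu'<\mu$. If each
point of a closed substack $Z\subset Y$ lifts to some $Y_\mu$, then the image
of $\CH(Z)$ lies in $\sum f_{\mu*}M_\mu$.
\end{lem}

\begin{proof}
We compute on the finite-dimensional approximations of \cite{eg}. Let $T$ be a
variety, proper over $Y$, whose generic point lifts to $Y_\mu$. The closure of
the lift in $T\times_YY_\mu$ is birational to $T$, so $[T]$ pushes forward into
$f_{\mu*}\CH(Y_\mu)$. Applying this to the subvarieties of
$Y_\mu\setminus Y_\mu^\circ$ and using excision, we get
$$f_{\mu*}\CH(Y_\mu)\subset f_{\mu*}M_\mu+\sum_{\mu'<\mu}f_{\mu'*}\CH(Y_{\mu'}).$$
Now use induction on $\mu$, and apply the same remark to subvarieties of $Z$.
\end{proof}

Let $\bQ_j^\circ\subset\bQ_j$ be the locus of subbundles. By saturation, each
point of its complement lifts along one of the maps
$\bQ_{j-t}\times\proj^t\to\bQ_j$ with $t\ge1$. Under this map $h$ pulls back to
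$h+\xi$, and $\xi^{t+1}=0$. Hence, for $\beta$ supported on
$\bQ_j\setminus\bQ_j^\circ$ and $k\ge0$,
\begin{equation}\label{boundary}
\pi_{j*}(h^k\beta)\in\sum_{t\ge1}
(\pi_{j-t})_*\bigl(h^{\max(k-t,0)}\CH(\bQ_{j-t})\bigr).
\end{equation}

Let $\bm$ be a type with $m_{l+1}=j$. The stack $\proj(\bH_\bm)$ over
$\fF\times P_\bm$ parametrizes injections $L\to A$, where
$L=L^\bm\otimes\oh(-h)$. It is projective over $\bQ_j$. Let
$f_\bm:Y_\bm\to\bQ_j^\circ$ be its part over $\bQ_j^\circ$, and let
$Y_\bm^\circ\subset Y_\bm$ be the open locus where $A'=A/L$ is a flag. Let
$\fF'$ be the stack of flags of the ranks and degrees of $A'$, with the same
$N$.

\begin{lem}\label{ext}
The maps $f_\bm$ with $m_{l+1}=j$ and the open sets $Y_\bm^\circ$ satisfy the
lifting hypotheses of Lemma \ref{env}, with $Z=Y=\bQ_j^\circ$. Each
$Y_\bm^\circ$ is smooth of the expected dimension, and its Chow ring is
generated by $h$, the $\xi$'s and the pullback of $\CH(\fF')$. It is also
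generated by $h$, the $\xi$'s and the pullback of $\CH(\fF)$.
\end{lem}

\begin{proof}
A line subbundle $M\subset W$ determines the flag $(M\cap A_i)_i$, whose
cokernel in $A$ is a flag. Any other flag in $A$ ending in $M$ has strictly
larger type. This proves the first assertion.

On $Y_\bm^\circ$ the sheaf $\gr_iA'$ is a quotient of $\gr_iA$, so $A'$ lies in
$\fF'$. Since $\Ext^2(A',L)=0$, the extensions of $A'$ by $L$ form a vector
bundle stack over $P_\bm\times B\mathbb G_m\times\fF'$, of relative dimension
$-\chi(A',L)$ \cite[\S3.1]{ghs}. Pullback to a vector bundle stack over a
quotient stack is bijective on Chow groups \cite[\S4.3]{kr}. Now $Y_\bm^\circ$
is the open substack where the middle term lies in $\fF$. It is therefore
smooth, of dimension
$$-\chi(L,L)-\chi(A',A')-\chi(A',L)=\dim\fF+\dim P_\bm+\chi(L,A)-1,$$
and we obtain the first set of generators. The second follows because
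$[\RG A_i'(m)]=[\RG A_i(m)]-[\RG L_i(m)]$.
\end{proof}

\subsection{Proof of Proposition \ref{present}}
We may assume $\bar\cR\ne0$. Put $\vp_{0,m}=1/S_{1,m}$. We first show that
$\vp_{i,m}$ is a polynomial over $\bar\cR$ for $0\le i\le l$ and $m$ large.

For $i=0$ this holds because $s_1\ge1$, so that the degree of $\vp_{0,m}$ in
$u$ eventually exceeds $k$. For $i\ge1$ we claim that $\vp_{i,m}$ equals one of
the series (II) when $m$ is large. This is clear for $i=l$. If it holds for
$\vp_{i+1,m'}$, then that series is a monic polynomial, of degree $\delta$ say.
For $m\ge m'+\delta$ we then have
$\vp_{i,m}=\vp_{i,m}\pa^{(\delta)}\vp_{i+1,m'}$, which proves the claim.

Choose $N$ so that $\ve(N)=0$ and all $\vp_{i,m}$ with $m\ge N$ are
polynomials. In particular their degrees $\chi(\gr_{i+1}A(m))$ are nonnegative.
Define a ring homomorphism $\psi:\CH([\mathbf E/G])\to\bar\cR$ by
$$e(\gr_{i+1}U)\mapsto\vp_{i,N},\qquad e(\gr_{i+1}U')\mapsto\vp_{i,N+1}
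\qquad(0\le i\le l).$$
On $[\mathbf E/G]$, we use \eqref{pencil} to define $A_i$ as a class in
$K$-theory. The series $e(\RG A_i(m))$ form a geometric progression in $m$.
Hence, for all $m$, the map $\psi$ sends $e(-\RG A_i(m))$ to $S_{i,m}$ and
$e(\RG W(m))$ to $u^{\chi(V(m))}$. It remains to show that $\psi$ kills the
classes supported off $\Omega$, and then that it kills $J$.

\smallskip
\emph{Step 1: the complement of $\Omega_1$.}
Fix $i$. For $t\ge0$ let $Y_t=\proj(K_t)$, where
$$K_t=[\gr_iU\otimes H^0(\oh(t))\to\gr_iU'\otimes H^0(\oh(t+1))].$$
Every point where $\gr_i\phi$ is not injective lifts to some $Y_t$. Let
$Y_t^\circ$ be the locus where the $t+1$ coefficients of the kernel element $v$
are linearly independent. For such $v$ the linear map
$\phi\mapsto\gr_i\phi(v)$ is onto $K_t^1$. So $Y_t^\circ$ has the expected
dimension and is, $G$-equivariantly, a vector bundle over an open subset of a
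projective space. Its Chow ring is generated by $h$ and $\CH([\mathbf E/G])$.

At a point outside $Y_t^\circ$, the coefficients of $v$ span a space $T$ of
dimension $r\le t$. The map $T\otimes\oh\to\gr_iU'\otimes\oh(1)$ has a nonzero
kernel. Its image has rank at most $r-1$, and hence degree at most $r-1$. So
the kernel has a summand $\oh(-t')$ with $t'\le r-1<t$, and the point lifts to
$Y_{t'}$.

By Lemma \ref{env} and \eqref{segre}, the classes supported off $\Omega_1$ lie
in the ideal generated by the coefficients of negative powers of $u$ in the
series $e(-K_t)$. But $\psi$ sends $e(-K_t)$ to the polynomial
$\vp_{i-1,N+2+t}$.

\smallskip
\emph{Step 2: the complement of $\Omega$ in $\Omega_1$.}
For $1\le i\le l+1$ and $t\ge1$, let $Y_{i,t}=\proj(K_{i,t})$ over
$[\Omega_1/G]\times\proj^t$, where
$$K_{i,t}=[U_i\otimes H^0(\oh_Z(t-N-3))\to U'_i\otimes H^0(\oh_Z(t-N-2))],
\qquad Z\in\proj^t.$$
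Every point of $\Omega_1\setminus\Omega$ lifts to some $Y_{l+1,t}$: take for
$Z$ a closed point where $\phi$ is not injective. Let $Y_{i,t}^\circ$ be the
locus where the image $\bar v$ of the kernel element in
$\gr_iU\otimes H^0(\oh_Z(t-N-3))$ is a tensor of rank $t$. For such $v$ the map
$\phi\mapsto\phi(v)$ is onto $K^1_{i,t}$. To see this, take $\phi$ to be an
arbitrary filtered map times a linear form with no zero on $Z$. As in Step 1,
$Y^\circ_{i,t}$ is smooth of the expected dimension, and its Chow ring is
generated by $h$, $\xi$ and $\CH([\mathbf E/G])$.

Consider a point of $Y_{i,t}$. If $Z$ is not integral, then $\phi|_{U_i}$ fails
to be injective at a closed point of degree $t'<t$, and we can lift to
$Y_{i,t'}$. If $\bar v=0$, we can lift to $Y_{i-1,t}$. We claim that otherwise
the point lies in $Y_{i,t}^\circ$. This is clear for $t=1$. For $t\ge2$, the
function $x/y$ is invertible on $Z$, and
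$(x/y)\alpha\bar v+\beta\bar v=0$. Hence the span $T\subset\gr_iU$ of the
components of $\bar v$ satisfies $\alpha T=\beta T$ in $\gr_iU'$. Since
$\gr_i\phi$ is injective, its restriction $T\otimes\oh\to\alpha T\otimes\oh(1)$
is a square matrix with nonzero determinant. This determinant has degree
$\dim T$ and vanishes on $Z$, so $\dim T=t$, as claimed.

Lemma \ref{env} therefore applies. For $i\le l$, the map $\psi$ sends
$e(-K_{i,t})$ to the series \eqref{first} with $m=t$, which is a polynomial by
(I). For $i=l+1$ the same formula holds with $a_{l+1}=u^n$ and
$b_{l+1}=u^{-\deg V}$, and it is a polynomial because $\xi^{t+1}=0$. Thus
$\psi$ descends to $\CH(\fF)/\fm$.

\smallskip
\emph{Step 3: the ideal $J$.}
We show that $\psi(J_j)=0$ by induction on $j$. The stack $\bQ_j$ is empty for
$j\ll0$. By Lemmas \ref{env} and \ref{ext}, $\CH(\bQ_j)$ is generated over
$\CH(\fF)$ by classes supported off $\bQ_j^\circ$ and by the pushforwards of
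the classes $h^r\xi^\kappa[\proj(\bH_\bm)]^\vir$ with $m_{l+1}=j$. By
\eqref{boundary} and \eqref{drop}, classes of the first kind contribute
elements of $\sum_{j'<j}J_{j'}$. By \eqref{segre}, those of the second kind
contribute coefficients of negative powers of $u$ in
$u^{\eta(j)}e(-\bH_\bm)$. These are killed by $\psi$, by \eqref{second} and
(II). \qed

\subsection{Proof of Proposition \ref{span}}
We use induction on $n$, the case $n=0$ being trivial. Primes will refer to
$V'$. In particular
$$\eta'(j)=\eta(j)-\max(j-c+1,0).$$
Define
$$\rho:\CH(\bQ_c)\to\CH(\fF)/(\fm+J),\qquad
\rho(\beta)=\pi_{c*}(h^{\eta(c)-1}\beta).$$
Since $\eta(c)=\chi(W(c))$, formula \eqref{segre} gives
$\rho(\pi_c^!\beta)=\beta$. So $\rho$ is onto. It kills multiples of $h$ and of
$\fm$. We have $\eta(c)-1=\eta'(c)$, and $\eta(c-t)=\eta'(c-t)$ for $t\ge1$. By
\eqref{boundary}, and \eqref{drop} applied to $V'$, it follows that $\rho$
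factors through $\CH(\bQ_c^\circ)$.

On $\bQ_c^\circ$ let $W'$ be the quotient of $W$ by the universal line
subbundle. The following lemma says that $\rho$ also kills the relations
belonging to $V'$.

\begin{lem}\label{key}
Let $j\in\Z$, and let $\pi':\proj(\RG W'(j))\to\bQ_c^\circ$ have hyperplane
class $h'$. Then $\rho\,\pi'_*\bigl((h')^{\eta'(j)}\beta\bigr)=0$ for every
class $\beta$.
\end{lem}

Assume the lemma for the moment, and let $\bm$ be a type with $m_{l+1}=c$. Let
$I_\bm\subset\CH(Y_\bm)$ be generated by the multiples of $h$ and of $\fm$,
together with all pushforwards of multiples of $(h')^{\eta'(j)}$ from the
stacks $\proj(\RG W'(j))$ formed over $Y_\bm$. By the lemma, $\rho f_{\bm*}$
kills $I_\bm$.

The image of $I_\bm$ in $\CH(Y_\bm^\circ)$ is an ideal containing $h$ and the
pullbacks of $\fm'$ and $J'$. By Lemma \ref{ext} and induction, the quotient is
generated over $\Z[\xi]$ by the classes $\theta'(A')$, for
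$\theta'\in\Theta(V',\bs',\bd')$. Here $\theta'(A')$ means $\theta'$ evaluated
on $A'$ by \eqref{taut}. We have $\theta'(A')\equiv\theta'(A)$ modulo $h$ and
the $\xi$'s, and the $\xi$'s are nilpotent. So the classes $\theta'(A)$ also
generate the quotient over $\Z[\xi]$.

By Lemma \ref{env}, the image of $\rho$ is therefore spanned by the images of
the classes
$$\theta'(A)\prod_j\xi_j^{\nu_j-\kappa_j}\,[\proj(\bH_\bm)]^\vir.$$
We have $\ve(m)=0$ for $m\ge c$. So by \eqref{segre} and \eqref{second}, the
image of this class is $\theta'$ times the coefficient of $u^0\xi^\kappa$ in
$\prod_j\vp_{j,m_j}(u_j)$. That coefficient is $\theta_{\bm,\kappa}$. This
proves the proposition, given the lemma.

\begin{proof}[Proof of Lemma \ref{key}]
Let $q:Z\to\fF$ be the relative hyperquot scheme of subsheaves
$M\subset E\subset W$ of ranks $1,2$ and degrees $-c,-c-j$. It is projective
over $\bQ_c$, and its part over $\bQ_c^\circ$ is $\proj(\RG W'(j))$. On $Z$ put
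$$a=e(E|_p),\qquad S_m=e(-\RG E(m)),\qquad
\Psi=u^{\eta'(j)}(u-h)^{j-c+1}S_j.$$
Then $a$ is a monic quadratic polynomial and $S_{m+1}=S_m/a$. Over
$\bQ_c^\circ$ we have $\Psi=u^{\eta'(j)}/(u-h')$, in which the coefficient of
$u^{-1}$ is $(h')^{\eta'(j)}$.

Consider the graded ring of polynomials in $h$ and the coefficients of $a$ and
$S_{-1}$. Call an element $\gamma$ \emph{negligible} if
$q_*(\gamma\cap\beta)\in J$ for all $\beta\in\CH(Z)$. These elements form a
homogeneous ideal. Every class on $\proj(\RG W'(j))$ extends to $Z$, so it
suffices to show that $h^{\eta(c)-1}\Psi$ is a polynomial modulo negligible
elements. We may also discard all elements above a fixed large degree. Over
the resulting ring $B$, our series are Laurent polynomials, and the monic ones
are units. We need two facts about $B$.

\smallskip
(a) \emph{$u^{\eta(m)}S_m$ is a polynomial for every $m$.} This follows from
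\eqref{segre}, since $\proj(\RG E(m))$ maps properly to $\bQ_m$ over $\fF$,
compatibly with the hyperplane classes.

(b) \emph{$h^{\eta(c-t)}a(h)^t=0$ for every $t\ge0$.} Restrict $M\to E$ to $t$
distinct points of $\Pone$. This gives a section of a bundle on $Z$ with top
Chern class $a(h)^t$. On its zero locus, $M\to W$ factors through a line
subsheaf of degree $t-c$. So that locus maps properly to $\bQ_{c-t}$,
compatibly with $h$.

\smallskip
Suppose $j\ge c-1$. By (b) we have $h^{\eta(c)}=0$, so
$h^{\eta(c)-1}\Psi=h^{\eta(c)-1}u^{\eta(j)}S_j$. This is a polynomial by (a).

Suppose now that $j\le c-2$, so that $\eta'(j)=\eta(j)$. The integers
$$\sigma_m=\eta(m)-\eta(m-1)=\#\{k:\lambda_k+m\ge0\}$$
increase weakly with $m$, and $\sigma_{c-1}<\sigma_c$. For a subset
$T\subset\{j+1,\dots,c-1\}$ of size $t$, put $\sigma(T)=\sum_{m\in T}\sigma_m$.
If $t\ge1$, then
\begin{equation}\label{convex}
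\eta(j+t)-\eta(j)\le\sigma(T)\le\eta(c)-\eta(c-t)-1.
\end{equation}
In $B[u^{\pm1},v^{\pm1}]$ we have the identity
\begin{multline*}
v^{\eta(c)-1}u^{\eta(j)}S_j(u)\prod_{m=j+1}^{c-1}
\left(1-\frac{a(v)\,u^{\sigma_m}}{a(u)\,v^{\sigma_m}}\right)\\
=\sum_T(-1)^{t}\Bigl(v^{\eta(c)-1-\sigma(T)}a(v)^{t}\Bigr)
\Bigl(u^{\eta(j)+\sigma(T)}S_{j+t}(u)\Bigr).
\end{multline*}
By (a) and \eqref{convex}, both brackets in each term on the right are
polynomials. The left side is divisible by $(u-v)^{c-j-1}$, since each factor
of the product vanishes at $u=v$. As $u$ and $v$ are not zero divisors modulo
this power of $u-v$, the divisibility holds in $B[u,v]$.

Now put $v=h$. By (b) and \eqref{convex}, every term with $T\ne\emptyset$
vanishes. Therefore $h^{\eta(c)-1}u^{\eta(j)}S_j$ is divisible by
$(u-h)^{c-j-1}$ in $B[u]$. This says that $h^{\eta(c)-1}\Psi$ is a polynomial.
\end{proof}

The proof of Theorem \ref{ring} is now complete.

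\section{Special cases}\label{special}

\subsection{Rational cohomology and large degree}
Over $\Q$, the relations (I) say only that $a_i$ and
$$g_i=a_i\,\pa b_i/b_i=d_iu^{s_i-1}+g_{i,1}u^{s_i-2}+\cdots$$
are polynomials. The other series (I) are then polynomials by repeated
differentiation. Conversely $a_i$ and $g_i$ determine $b_i$. So $H^*(X;\Q)$ is
the quotient by (II) of the polynomial ring on the $\sum_i(2s_i-1)$ classes
$$a_{i,1},\dots,a_{i,s_i},\qquad g_{i,1},\dots,g_{i,s_i-1}.$$
Up to sign these are the K\"unneth components of the Chern classes of the
$A_i$.

Suppose that $V$ is trivial and the $s_i$ are distinct, as in \cite{ch}. The
series (II) is homogeneous of degree
$$d_i+\eta(m_l)-s_i(m_l+1)+\sum_{j=i}^{l-1}
\bigl((s_{j+1}-s_j)(m_j-m_l)-\kappa_j\bigr)\ \ge\ d_i,$$
where $u$ has degree $1$. So these generators satisfy no relation in
$H^{2k}(X;\Q)$ for $k\le\min_id_i$.

\subsection{Quot scheme}
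For $l=1$ we drop the index $i$. The relations (II) then say that
$u^{\eta(m)}b/a^{m+1}$ is a polynomial for every $m$. Equivalently,
$$c_k(-\RG A(m))=0\qquad\text{for }k>h^0(V(m))-\chi(A(m)).$$

Now let $V=\oh^n$. For $m\ge-1$ put $Q_m=u^{n(m+1)}b/a^{m+1}$. Let $r_{m,t}$
be the coefficient of $u^{-t}$ in $Q_m$. It has degree $d+(n-s)(m+1)+t$.

\begin{thm}\label{minimal}
Let $0<s<n$ and $d\ge s$. Put $N_m=s$ if $d=ms$, and $N_m=\min(s-1,d-m+1)$
otherwise. Then
$$H^*(\HQ_d(\oh^n;s);\Q)=
\frac{\Q[a_1,\dots,a_s,g_1,\dots,g_{s-1}]}
{(r_{m,t}:\ -1\le m\le d,\ 1\le t\le N_m)},$$
and both the generators and the relations are minimal. The number of relations
is $(s-1)(d+2)-\binom{s-1}2$, plus one if $s$ divides $d$.
\end{thm}

\begin{proof}
We first show that the listed relations suffice. Those with $m<-1$ follow from
those with $m=-1$. For $t\ge s$, the coefficient of $u^{s-1-t}$ in
$a\,\pa b=gb$ expresses $(d+t)r_{-1,t}$ in terms of the $r_{-1,t'}$ with
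$1\le t'<t$. This deals with $m=-1$.

Let $m\ge0$, and work modulo the relations of smaller index. Suppose that $F$
is a polynomial of degree $\delta$, with leading coefficient in $\Q^*$, such
that $FQ_m$ is a polynomial. Then every $r_{m,t}$ with $t\ge1$ lies in the
ideal generated by $r_{m,1},\dots,r_{m,\delta}$. The identities
$$aQ_m=u^nQ_{m-1},\qquad
(g-m\,\pa a)Q_m=u^n\pa Q_{m-1}-nm\,u^{n-1}Q_{m-1}$$
allow $\delta=s$, and they allow $\delta=s-1$ when $d\ne ms$. For $m\ge1$ put
$\kappa=\min(m-1,d)$. We have
$$\sum_{i=0}^{\kappa+1}(-1)^i\binom{\kappa+1}iQ_{m-i}(v)Q_{i-1}(u)
=Q_m(v)\,b(u)\left(1-\frac{a(v)u^n}{a(u)v^n}\right)^{\kappa+1}.$$
Apply $\pa^{(\kappa)}$ in $u$ and put $v=u$. The right side becomes zero, so
$Q_m\pa^{(\kappa)}b$ is a polynomial. This allows $\delta=\max(d-m+1,0)$, and
so the listed relations suffice.

All relations have degree greater than $d\ge s$, so the generators are
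minimal. For $s=1$ there is a single relation. Let $s\ge2$, and suppose that
there is a homogeneous identity $\sum\gamma_{m,t}r_{m,t}=0$ among the listed
relations, with some $\gamma_{m_0,t_0}\in\Q^*$. Let $m\ge m_0$ be the largest
index that occurs. With a new variable $h$ of degree $1$, the polynomial
$\gamma=\sum_t\gamma_{m,t}h^{t-1}$ is nonzero and homogeneous of degree
$$\delta=t_0-1-(n-s)(m-m_0).$$
Since $t_0\le N_{m_0}\le d-m_0+1$, we have $\delta\le d-m$. Also
$\delta\le s-2$, unless $m=m_0$, $d=ms$ and $t_0=s$.

Use tildes for the Quot scheme with data $(s-1,d-m)$, and let $\tilde H$ be its
rational cohomology ring. Substitute
$$a=(u-h)\tilde a,\qquad b=(u-h)^m\tilde b,\qquad g=m\tilde a+(u-h)\tilde g.$$
Then $Q_j$ becomes $(u-h)^{m-j-1}\tilde Q_j$. In $\tilde H[h]$, the $r_{j,t}$
with $j<m$ become zero, and $r_{m,t}$ becomes $h^{t-1}\tilde Q_m(h)$. As
$\tilde Q_m$ is monic, $\gamma$ maps to zero. The relations of $\tilde H$ have
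degree greater than $d-m$, so $\gamma$ already maps to zero in the polynomial
ring on $h$ and the coefficients of $\tilde a,\tilde g$.

The kernel of this map of polynomial rings is generated by $a(h)$ and
$(g-m\,\pa a)(h)$, since modulo these elements $\tilde a$ and $\tilde g$ are
recovered by division by $u-h$. They have degrees $s$ and $s-1$. So we are in
the exceptional case, and $\gamma$ is a scalar multiple of
$(g-m\,\pa a)(h)$. The coefficient of $h^{s-1}$ in the latter is $d-ms=0$,
while in $\gamma$ it is $\gamma_{m_0,t_0}\ne0$. This is a contradiction.
\end{proof}

\subsection{Examples}
\begin{enumerate}
\item For $l=s=1$ we have $b=(u+a_1)^d$. The relation with $m=d$ is
$a_1^{\eta(d)}=0$, as it should be for the projective space of $H^0(V(d))$.

\item Let $V=\oh^3$ and $s=d=2$. The Poincar\'e polynomial is
$$\frac{(1-z^3)(1-z^4)(1-z^5)}{(1-z)^2(1-z^2)},$$
which is that of a complete intersection. Nevertheless, by Theorem
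\ref{minimal}, the ring has three generators and needs five relations, of
degrees $3,4,5,6,6$.

\item Let $V=\oh^2\oplus\oh(-2)$ and $s=d=2$. Theorem \ref{betti} gives
$$\poinc(X)=1+2z+4z^2+3z^3+2z^4.$$
So $X$ is connected and has two components of dimension four.

\item Theorem \ref{ring} has no direct analogue for arbitrary bundles in
positive genus. If $M$ is a nontrivial line bundle of degree zero, then
$\oh\oplus M$ has exactly two line subsheaves of degree zero. The cohomology of
this Quot scheme is not generated by tautological classes.
\end{enumerate}

\end{document}
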